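# Exact Inversion of the Spectrum of Photon Bose-Einstein Condensates with Thermo-Optic Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The light in a photon Bose-Einstein condensate heats the dye solution and thereby shifts the cavity modes, so the spectrum encodes the effective photon-photon interaction strength. Extracting it has so far required either a first-order formula or a numerical diagonalisation in a truncated basis.

This paper solves the inversion in closed form for every interaction strength, temperature and trap anisotropy. Summing even and odd modes with opposite signs suppresses the non-linear part of the level shifts. This gives explicit lower and upper bounds on the interaction strength from finitely many levels, with the thermal cloud summed exactly. The two bounds merge as more levels are included. For a previously studied anisotropic trap, ten levels fix the interaction strength to within 0.3 %. A second exact formula needs only energy differences, and its truncation error decays exponentially in the square root of the highest energy used.

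## 1. Introduction

In vacuum, photons scatter off each other only through virtual electron-positron pairs [1], which is negligible at optical frequencies. A medium can mediate much stronger interactions. In a dye-filled microcavity, where photons thermalise and form a Bose-Einstein condensate (phBEC) [2], part of the absorbed light turns into heat and changes the refractive index. During one pump pulse, this thermo-optic interaction acts as a repulsive potential that grows linearly in time [3, 4].

Its strength was first estimated from the broadening of the condensate [2]. Reference [4] proposes using the mode spectrum instead and derives a first-order formula. Stein and Pelster [5] go beyond first order by exact diagonalisation (ED) in the sixty lowest energy subspaces, including the thermal cloud. They find that the level shifts become non-linear at the dimensional crossover from 2D to 1D, which enhances the interaction [6] and has since been realised experimentally [7].

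However, the ED comes without an error bound, and its finite basis cuts off the thermal cloud at high temperatures. Moreover, the explicit formula for the interaction strength in [5] holds only in the linear regime. Higher perturbative orders do not remove this restriction. For the zero-temperature 1D problem the second order is known [8], but the series has a finite radius of convergence [9].

The present work starts instead from the trace formulas of spectral theory, which go back to Gelfand and Levitan [10]. Gesztesy, Holden, Simon and Zhao show that alternating sums of heat traces determine the potential at symmetry points in the short-time limit [11]. In one dimension they also derive higher-order relations [12]. For the 1D perturbed oscillator, reference [13] obtains trace formulas and reference [14] gives inequalities for finite sums of eigenvalues. The idea of the alternating trace is taken from [11].

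A trace formula is a regularised sum over the whole spectrum and does not say what finitely many levels imply. The new results here close this gap for the phBEC. The first is a two-sided enclosure of the interaction strength, whose constants depend on neither temperature nor photon number. The second is a rapidly converging reconstruction from energy differences alone.

Section 2 presents both results. Section 3 applies them to the dimensional crossover, and section 4 concludes. The appendices contain the proofs.

## 2. Exact Inversion for Harmonic Potential

### 2.1. Model

Throughout, units with $\hbar=m=\Omega_x=1$ are used, where $m$ is the effective photon mass and $\Omega_x$ the smaller trap frequency. The Hamiltonian matrix of [4, 5] represents the operator

$$H=-\tfrac12\nabla^2+V(\mathbf x)+g\,n(\mathbf x),\qquad n(\mathbf x)=\sum_{\mathbf l}N_{\mathbf l}\,|\psi_{\mathbf l}(\mathbf x)|^2 .\tag{1}$$

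Here $g=\tilde g(t)\ge0$ is the dimensionless interaction strength at time $t$. The density $n$ is that of the ideal Bose gas at the start of the pulse, with trap modes $\psi_{\mathbf l}$, Bose-Einstein occupations $N_{\mathbf l}$, photon number $N$ and inverse temperature $\beta$. No basis truncation is made.

Since $H$ commutes with the inversion $\mathbf x\to-\mathbf x$, each mode has a parity $\pi_k=\pm1$. The levels are numbered in increasing order within each parity sector, counting multiplicity. Thus the index $k$ pairs an initial level $E_k(0)$ with an interacting level $E_k(t)$, and the min-max principle gives

$$0\le E_k(t)-E_k(0)\le g\max n .\tag{2}$$

The central object is the signed trace

$$Z(s)=\sum_k\pi_k\,e^{-sE_k(t)},\qquad s>0 .\tag{3}$$

Its value without interaction is denoted by $Z_0(s)$. The parameter $s$ is chosen freely in the data analysis and is unrelated to $\beta$.

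### 2.2. Harmonic Potential

The trap is $V=(\omega_x^2x^2+\omega_y^2y^2)/2$ with $\omega_x=1$, $\omega_y=\lambda^2$ and aspect ratio $\lambda\ge1$. Hence

$$Z_0(s)=\frac1{4\cosh(s/2)\cosh(\lambda^2s/2)} .\tag{4}$$

Let $z<1$ be the fugacity relative to the ground state, so that $N_{\mathbf 0}=\sum_{j\ge1}z^j$. Let $q_{ij}=e^{-j\beta\omega_i}$ for $i=x,y$. Expanding the Bose-Einstein distribution geometrically and applying Mehler's formula to each term gives

$$n(\mathbf x)=\sum_{j\ge1}c_j\,e^{-a_{xj}x^2-a_{yj}y^2},\qquad c_j=\frac{\lambda z^j}{\pi\sqrt{(1-q_{xj}^2)(1-q_{yj}^2)}},\qquad a_{ij}=\omega_i\frac{1-q_{ij}}{1+q_{ij}} .\tag{5}$$

Zero temperature corresponds to $q_{ij}=0$ and $N_{\mathbf 0}=N$. At every temperature, therefore, $n$ is a positive superposition of Gaussians with $0\le a_{ij}\le\omega_i$. This is the only property of the density that the proofs use.

Two numbers derived from (5) calibrate the results. With $v_i=e^{-\omega_is}$, the first is a smoothed central density,

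$$\bar n(s)=\frac{\lambda}{2\pi}\sum_{j\ge1}z^j\prod_{i=x,y}\sqrt{\frac{1+v_i}{(1-q_{ij})(1+v_iq_{ij})}},\tag{6}$$

which tends to $n(\mathbf 0)$ as $s\to0$. The second is the central curvature,

$$\kappa=-\nabla^2n(\mathbf 0)=2\sum_{j\ge1}c_j\,(a_{xj}+a_{yj})>0 .\tag{7}$$

### 2.3. Spectrum

Suppose that the levels in a finite index set $\mathcal K$ have been measured. Define

$$D_{\mathcal K}=\frac1{Z_0}\sum_{k\in\mathcal K}\pi_k\left[e^{-sE_k(0)}-e^{-sE_k(t)}\right],\qquad R_\pm=\frac1{Z_0}\sum_{k\notin\mathcal K,\ \pi_k=\pm1}e^{-sE_k(0)} .\tag{8}$$

Only $D_{\mathcal K}$ contains measured data, since the remainders $R_\pm$ are geometric sums over the empty trap. Furthermore, set

$$\rho=r(s)+r(\lambda^2s),\qquad r(x)=\frac{e^{-x}\,(\sinh x-x)}{x\,[4-(1-e^{-x})^2]}\le\min\left\{\frac{x^2}{24},\frac1{6x}\right\}.\tag{9}$$

**Result 1.** *For all $g\ge0$, all temperatures, photon numbers and aspect ratios, every $s>0$ and every $\mathcal K$,*

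$$\frac{-\ln\left(1-D_{\mathcal K}+R_-\right)}{s\,\bar n(s)}\ \le\ g\ \le\ \frac{-\ln\left[1-(1+\rho)(D_{\mathcal K}+R_+)\right]}{(1+\rho)\,s\,\bar n(s)} .\tag{10}$$

*The upper bound applies whenever the argument of its logarithm is positive.*

No prior estimate of $g$ enters (10). The proof in appendices A and B has a simple picture behind it. The signed trace collects only paths that run from a point to its mirror image. For small $s$ these paths stay near the trap centre, where the interaction potential is almost constant. It then multiplies the trace by $e^{-gs\bar n}$, however strongly it distorts the individual modes. The number $\rho$ bounds the fluctuations around this value.

The accuracy can be guaranteed in advance. Put $\gamma=gs\bar n(s)$ and $R=R_++R_-$. Appendix B shows that, for $g>0$, the length of the interval (10) divided by $g$ is at most

$$\delta=\frac{-\ln\left[1-(1+\rho)(1-e^{-\gamma}+R)\right]}{(1+\rho)\gamma}-1 ,\tag{11}$$

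provided that the logarithm exists. For small arguments, $\delta\approx\rho\gamma/2+R/\gamma$.

Now fix the physical parameters, use all levels with $E_k(0)\le\Lambda$, and choose $s=6\ln\Lambda/\Lambda$. Then $\rho\gamma=O(s^3)$ and $R=O(\Lambda s^{-1}e^{-s\Lambda})=O(\Lambda^{-4})$, so

$$\delta=O\!\left(\frac{\ln^3\Lambda}{\Lambda^3}\right).\tag{12}$$

The two bounds therefore converge to $g$ at every interaction strength.

Table 1 evaluates (11) for four cases. For the lowest $L$ shells of the isotropic trap, the remainder is $R=\coth^2(s/2)\,v_x^L\,(L+1-Lv_x)$. The anisotropic case is given in (21).

| $\lambda$ | $gN\lambda$ | $s$ | levels used | $\gamma$ | $\rho$ | $R$ | $\delta$ |
|---|---|---|---|---|---|---|---|
| 1 | 1 | 1 | 12 shells | 0.218 | 0.0358 | $2.5\times10^{-4}$ | < 0.6 % |
| 1 | 10 | 0.3 | 50 shells | 0.831 | 0.0057 | $1.9\times10^{-4}$ | < 0.4 % |
| 10 | 1 | 1 | 10 levels | 0.186 | 0.0196 | $9.8\times10^{-5}$ | < 0.3 % |
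| 100 | 20 | 0.25 | 40 levels | 1.061 | 0.0021 | $3.7\times10^{-4}$ | < 0.3 % |

*Table 1. Guaranteed relative length of the interval (10) for exactly known levels. The entries follow by substitution into the closed formulas at zero temperature. A finite temperature changes $\delta$ only through $\gamma$. Rows one and three use values of $gN$ and $\lambda$ from [5].*

Measurement errors are easily included. Suppose that each interacting level is known to within $\Delta_E$. By (2), $D_{\mathcal K}$ is then uncertain by at most

$$\left(e^{s\Delta_E}-1\right)\coth(s/2)\coth(\lambda^2s/2),\tag{13}$$

and adding this amount to both $R_+$ and $R_-$ keeps (10) valid.

### 2.4. Energy Differences

Result 1 uses the frequency shift of each mode during the pulse. A beat measurement gives only the differences $\varepsilon_k=E_k(t)-E_0(t)$ to the interacting ground state, but it is insensitive to a drift of the whole spectrum. These differences also determine $g$.

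For an integer $p\ge1$, introduce the maximally flat polynomial window known from filter design [15],

$$w_p(q)=\sum_{j=p}^{2p-1}\binom{2p-1}{j}q^j(1-q)^{2p-1-j}.\tag{14}$$

**Result 2.** *For all $g\ge0$, all temperatures, photon numbers and aspect ratios, the limits $M_\ell=\lim_{s\to0}4\sum_k\pi_k\varepsilon_k^\ell e^{-s\varepsilon_k}$ exist for $\ell=1,2$, and*

$$g=\frac{1+\lambda^4+4\,(M_2-M_1^2)}{\kappa}.\tag{15}$$

*Moreover, let $B\ge\lambda^2+g\,n(\mathbf 0)$ and $\Lambda=9Bp^2$. Then*

$$\left|\,M_\ell-4\sum_{\varepsilon_k\le\Lambda}\pi_k\,\varepsilon_k^\ell\,w_p\!\left(e^{-3\varepsilon_k/\Lambda}\right)\right|\le C\,B^{\ell+2}\,p^5\,e^{-p},\tag{16}$$

*where $C$ is a numerical constant, independent of all parameters.*

Appendix C contains the proof. Equation (15) states that the signed variance of the spectrum is exactly linear in $g$. It is a higher trace relation in the sense of [12]. The bound (16) shows that the levels below $\Lambda$ reproduce it with an error of order $\exp(-\sqrt{\Lambda/9B})$, up to a power of $\Lambda$. The constant $C$ is not optimised, so (16) describes the asymptotic rate. For a moderate number of levels, (10) is the practical statement.

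### 2.5. Thermal Cloud

In both results the thermal cloud enters only through the calibration numbers (6) and (7). It is summed exactly, and thermally occupied modes outside $\mathcal K$ need not be resolved.

For the isotropic trap, let $N_l=\sum_jz^je^{-j\beta l}$ be the occupation of one mode in shell $l$. Expanding (6) and (7) in $e^{-j\beta}$ gives

$$\bar n(s)=\frac1{2\pi}\sum_{l\ge0}N_l\left[1+(-1)^le^{-(l+1)s}\right],\qquad \kappa=\frac4\pi\sum_{l\ge0}(-1)^l(l+1)N_l .\tag{17}$$

The last sum is the difference $N_+-N_-$ between the initial numbers of photons in even and odd modes. Hence (15) becomes

$$g=\frac{\pi}{N_+-N_-}\left(M_2-M_1^2+\frac12\right).\tag{18}$$

This formula holds above and below the condensation threshold and at any interaction strength.

### 2.6. Heat Diffusion and Back Action

The model (1) neglects both the spreading of the heat and the change of the density during the pulse. Including them replaces $n$ in (1) by the heating profile [4]

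$$f(\mathbf x)=\frac1t\int_0^tdt'\,e^{(t-t')(\mathcal D\nabla^2-1/\tau_0)}\,n(\mathbf x,t'),\tag{19}$$

with diffusion constant $\mathcal D$ and relaxation time $\tau_0$.

Consider first a static density. Diffusion maps each Gaussian in (5) to a positive multiple of a Gaussian with smaller exponents. Results 1 and 2 thus hold with the same $\rho$ and $C$, once the calibration numbers are computed from $f$. Here $\kappa=-\nabla^2f(\mathbf 0)$, and $\bar n$ becomes the average $\langle f\rangle$ over a centred Gaussian distribution with variances $\tanh(\omega_is/2)/(2\omega_i)$.

If the density changes during the pulse, $f$ can be obtained from the recorded images through (19). Assume only that $f$ is even, bounded, continuous and non-negative, with $f(\mathbf 0)>0$. Appendix B shows that (10) still holds, now with

$$\bar n=\langle f\rangle,\qquad \rho=\frac{\langle f^2\rangle}{\langle f\rangle^2}-1 .\tag{20}$$

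This $\rho$ also vanishes as $s\to0$. Result 1 therefore does not depend on freezing the density, which matters at strong interaction.

## 3. Dimensional Crossover

### 3.1. Energy Spectrum

Result 1 applies at every aspect ratio without factorising the modes. Let $\mathcal K$ consist of the lowest $L\le\lambda^2$ levels, which initially all belong to the soft direction. Summing the remaining levels gives

$$R=\coth(s/2)\,(1+v_y)\left(v_x^L+\frac{v_y}{1-v_y}\right).\tag{21}$$

For $\lambda^2s\gg1$ the squeezed direction contributes an exponentially small term to $R$ and at most $1/(6\lambda^2s)$ to $\rho$. Its excited levels need not be measured.

This can be compared with the formula of [4, 5], which in the present units reads

$$g\,N_{\mathbf 0}\lambda\approx4\pi\,(1-\Delta E_{1,0}),\tag{22}$$

where $\Delta E_{1,0}$ is the lowest energy difference. Formula (22) has two systematic errors.

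First, it saturates. Since $\Delta E_{1,0}>0$, it can never return more than $4\pi$. In the last row of table 1 it is therefore too small by at least 37 %, whereas (10) is accurate to 0.3 %. That row also lies beyond the radius of convergence found numerically in [9] for the 1D ground-state series, which corresponds to $gN\lambda\approx14.8$.

Second, the thermal cloud biases (22) already at first order. The expectation value of (5) in the ground state is $\bar n(\infty)$. In the mode $(1,0)$, the $j$th term is smaller by the factor $1/(1+a_{xj})=(1+q_{xj})/2$. Consequently,

$$1-\Delta E_{1,0}=\frac{g\lambda}{4\pi}\sum_{j\ge1}z^j\sqrt{\frac{1-q_{xj}}{1-q_{yj}}}+O(g^2).\tag{23}$$

At finite temperature, the sum equals $N_{\mathbf 0}$ only for $\lambda=1$ and is smaller otherwise. Thus (22) underestimates a weak interaction throughout the crossover. Equations (10) and (15) contain neither error.

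### 3.2. Effective 1D Interaction Strength

In the quasi-1D model of [5], the Hamiltonian is $-\frac12\partial_x^2+\frac12x^2+g_{\rm 1D}n_{\rm 1D}(x)$ with $g_{\rm 1D}=g\lambda/\sqrt{2\pi}$. The proofs apply with the $y$-coordinate omitted. The free signed trace is then $1/2$ instead of $1/4$, and $\rho=r(s)$.

With $M_\ell=\lim_{s\to0}2\sum_k(-1)^k\varepsilon_k^\ell e^{-s\varepsilon_k}$, the counterpart of (15) is

$$g_{\rm 1D}=\frac{\sqrt\pi}{2}\;\frac{1+4\,(M_2-M_1^2)}{\sum_{j\ge1}z^j\,(1-q_{xj})^{1/2}(1+q_{xj})^{-3/2}} .\tag{24}$$

The denominator reduces to $N$ at zero temperature. Equation (24) replaces the linearised four-level formula of [5] and includes all avoided crossings and the full thermal cloud.

## 4. Summary

The thermo-optic interaction strength can be obtained from the cavity spectrum without diagonalising the Hamiltonian. The enclosure (10) is explicit, holds for all interaction strengths, temperatures and aspect ratios, and controls the effect of every unmeasured level. It extends to heat diffusion and to a density that changes during the pulse. Formula (15) achieves the inversion from energy differences alone, with the convergence rate (16).

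These results concern the determination of $g$ and do not predict individual levels or the width of the gas. They also require several resolved modes of known parity, rather than a single beat frequency. In return, they remove the linearisation and the basis truncation of the earlier treatment and supply a rigorous error bar.

## Appendix A. Antiperiodic Paths

The signed trace is $Z(s)=\int d^2x\,\langle-\mathbf x|e^{-sH}|\mathbf x\rangle$. Let $U=V+gn$. For a continuous potential bounded from below, the Feynman-Kac formula [16] writes this kernel as the free kernel times the average of $\exp(-\int U\,d\tau)$ over Brownian bridges from $\mathbf x$ to $-\mathbf x$.

The free kernel is $(2\pi s)^{-1}e^{-2|\mathbf x|^2/s}$. Its integral over $\mathbf x$ is $1/4$, and after normalisation it is a Gaussian with variance $s/4$ per component. Rescaling the paths therefore gives

$$Z(s)=\frac14\left\langle\exp\left[-s\int_0^1d\sigma\,U\!\left(\sqrt s\,\boldsymbol\xi(\sigma)\right)\right]\right\rangle,\qquad \boldsymbol\xi(\sigma)=\mathbf b(\sigma)+(1-2\sigma)\boldsymbol\chi .\tag{A.1}$$

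Here $\mathbf b$ is a standard planar Brownian bridge, and $\boldsymbol\chi$ is an independent Gaussian vector with variance $1/4$ per component. Each component of $\boldsymbol\xi$ has covariance $\frac14-\frac12|\sigma-\sigma'|$.

The covariance of $\sqrt s\,\boldsymbol\xi(\tau/s)$ is thus the Green's function of $-\partial_\tau^2$ on $[0,s]$ with antiperiodic boundary conditions. Its Fourier modes are independent, with variances $\nu^{-2}$, where $\nu$ runs over the odd multiples of $\pi/s$. Absorbing the harmonic part of $U$ into the weight changes these variances to $(\nu^2+\omega_i^2)^{-1}$.

The normalised weight then describes a centred Gaussian path $\mathbf X(\tau)$ with independent components and covariances

$$\langle X_i(\tau)X_i(\tau')\rangle=\frac{\sinh\left[\omega_i\left(s/2-|\tau-\tau'|\right)\right]}{2\omega_i\cosh(\omega_is/2)} .\tag{A.2}$$

Consequently,

$$D:=1-\frac{Z(s)}{Z_0(s)}=1-\left\langle e^{-gW}\right\rangle,\qquad W=\int_0^sd\tau\,n(\mathbf X(\tau))\ge0 .\tag{A.3}$$

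## Appendix B. Enclosure of the Interaction Strength

**Mean.** By (A.2), $X_i(\tau)$ has variance $\theta_i/(2\omega_i)$ for every $\tau$, where $\theta_i=\tanh(\omega_is/2)=(1-v_i)/(1+v_i)$. Hence $e^{-a_iX_i^2}$ has mean $(1+A_i)^{-1/2}$, with $A_i=a_i\theta_i/\omega_i$. For the terms of (5),

$$1+A_i=\frac{2(1+v_iq_{ij})}{(1+v_i)(1+q_{ij})} .$$

Summing over $j$ gives $\langle W\rangle=s\bar n(s)$, with $\bar n$ as in (6).

**Second moment.** Consider one Gaussian $F=e^{-a_xx^2-a_yy^2}$ with $0\le a_i\le\omega_i$, so that $A_i\le\theta_i$. At time separation $\tau$, the correlation coefficient of $X_i$ is $C_i=\sinh[\omega_i(s/2-\tau)]/\sinh(\omega_is/2)$. The Gaussian integral over the two times yields

$$\frac{\langle F(\mathbf X(0))F(\mathbf X(\tau))\rangle}{\langle F\rangle^2}=\prod_i\left[1-\left(\frac{A_iC_i}{1+A_i}\right)^2\right]^{-1/2}.\tag{B.1}$$

Since $A_i/(1+A_i)\le\theta_i/(1+\theta_i)=e^{-\omega_is/2}\sinh(\omega_is/2)$, the quantity in round brackets is bounded in modulus by $|u_i|$, where

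$$u_i(\tau)=e^{-\omega_is/2}\sinh[\omega_i(s/2-\tau)],\qquad |u_i|\le\frac{1-v_i}2 .$$

By the inequality of arithmetic and geometric means, (B.1) is at most

$$\frac12\sum_i\frac1{1-u_i^2}\le1+\sum_i\frac{2u_i^2}{4-(1-v_i)^2} .\tag{B.2}$$

The function $u_i^2$ is invariant under $\tau\to s-\tau$. Its average over two times in $[0,s]$ therefore equals its average over one,

$$\frac1s\int_0^sd\tau\,u_i^2=\frac{e^{-x}}2\left(\frac{\sinh x}{x}-1\right),\qquad x=\omega_is .$$

So the average of (B.2) is $1+\rho$, with $\rho$ from (9). Each term $W_j$ of $W$ thus obeys $\langle W_j^2\rangle\le(1+\rho)\langle W_j\rangle^2$. All $W_j$ are non-negative, and Minkowski's inequality gives

$$\langle W^2\rangle^{1/2}\le\sum_j\langle W_j^2\rangle^{1/2}\le\sqrt{1+\rho}\;\langle W\rangle .\tag{B.3}$$

For a general profile $f$, Minkowski's inequality in $\tau$ gives $\langle W^2\rangle\le s^2\langle f^2\rangle$. This is (B.3) with the values (20). The rest of the proof is unchanged.

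The estimate $r(x)\le1/(6x)$ in (9) follows from $e^{-x}\sinh x\le1/2$ and $4-(1-v)^2\ge3$, where $v=e^{-x}$. The estimate $r(x)\le x^2/24$ follows from $\sinh x-x\le\frac16x^3\cosh x$ and $2(1+v^2)\le4-(1-v)^2$.

**Two-sided bound.** Put $Y=W/\langle W\rangle$, so that $gW=\gamma Y$, $\langle Y\rangle=1$ and $\langle Y^2\rangle\le1+\rho$. Jensen's inequality gives $D\le1-e^{-\gamma}$.

For the opposite direction, the function

$$\varphi(y)=\frac{1-e^{-\gamma y}}y=\int_0^\gamma du\,e^{-uy}$$

is convex and non-increasing. Weighting the paths with $Y$ defines a probability measure. Jensen's inequality for that measure gives $D=\langle Y\varphi(Y)\rangle\ge\varphi(\langle Y^2\rangle)\ge\varphi(1+\rho)$. This step is a form of Bennett's two-point bound [17]. Together,

$$\frac{1-e^{-(1+\rho)\gamma}}{1+\rho}\le D\le1-e^{-\gamma}.\tag{B.4}$$

**Unmeasured levels.** By (2), each difference $e^{-sE_k(0)}-e^{-sE_k(t)}$ lies between $0$ and $e^{-sE_k(0)}$. Separating even and odd levels gives

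$$D_{\mathcal K}-R_-\le D\le D_{\mathcal K}+R_+ .\tag{B.5}$$

Inserting (B.5) into (B.4) and solving for $\gamma=gs\bar n$ proves (10).

**Length of the interval.** With $u=D_{\mathcal K}-R_-$, the interval for $\gamma$ has length

$$\ln(1-u)-\frac{\ln[1-(1+\rho)(u+R)]}{1+\rho} .$$

This expression is non-decreasing in $u$ for $u+R\ge0$. Equations (B.4) and (B.5) give $u+R\ge0$ and $u\le1-e^{-\gamma}$. Evaluating it at $u=1-e^{-\gamma}$ and dividing by $\gamma$ proves (11).

## Appendix C. Reconstruction from Energy Differences

Let $\Psi(s)=4\sum_k\pi_ke^{-s\varepsilon_k}$. Equations (5) and (A.1) give $\Psi=\langle e^{-\Phi}\rangle$, with

$$\Phi(s)=s^2A-sE_0(t)+sg\sum_jc_j\int_0^1d\sigma\,e^{-sQ_j(\sigma)},\tag{C.1}$$

where $A=\frac12\int_0^1d\sigma\,(\xi_x^2+\lambda^4\xi_y^2)$ and $Q_j=a_{xj}\xi_x^2+a_{yj}\xi_y^2$. For each path, $\Phi$ is an entire function of $s$.

**Derivative bounds.** Put $\Xi=\max_\sigma|\boldsymbol\xi(\sigma)|^2$. The definition of $B$ and (2) imply

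$$0\le A\le B^2\Xi/2,\qquad 0\le Q_j\le B\,\Xi,\qquad 0<E_0(t)\le B,\qquad g\sum_jc_j\le B .$$

Let $0\le s\le1/B$, and let $\zeta$ be complex with $|\zeta-s|\le\varrho=1/[B(1+\Xi)]$. Then $|\zeta|\le2/B$, $\operatorname{Re}\zeta\ge-\varrho$ and $\operatorname{Re}\zeta^2\ge-\varrho^2$. The three terms of (C.1) give $-\operatorname{Re}\Phi(\zeta)\le\frac18+2+2e<8$. Cauchy's estimate then yields

$$\left|\partial_s^k e^{-\Phi(s)}\right|\le e^8\,k!\,B^k(1+\Xi)^k .\tag{C.2}$$

To average this, use $\max\xi_i^2\le2\max b_i^2+2\chi_i^2$. By the reflection principle, $\max b_i^2$ exceeds $u$ with probability at most $2e^{-2u}$. Hence $\langle e^{\max b_i^2}\rangle\le3$, while $\langle e^{\chi_i^2}\rangle=\sqrt2$. It follows that $\langle e^{\Xi/2}\rangle\le18$ and

$$\left\langle(1+\Xi)^k\right\rangle\le2^kk!\left\langle e^{(1+\Xi)/2}\right\rangle\le30\cdot2^kk! .$$

Derivatives may therefore be taken under the average, and $\Psi$ extends smoothly to $s=0$, with

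$$|\Psi^{(k)}(s)|\le C_0\,(2B)^k\,(k!)^2,\qquad 0\le s\le1/B,\qquad C_0=30e^8 .\tag{C.3}$$

**Exact formula.** For $s>0$ the series for $\Psi$ can be differentiated term by term. Thus $M_\ell=(-1)^\ell\Psi^{(\ell)}(0)$ exists. From (C.1) and $\langle\xi_i^2\rangle=1/4$,

$$\Phi(0)=0,\qquad \Phi'(0)=g\,n(\mathbf 0)-E_0(t),\qquad \langle\Phi''(0)\rangle=\frac{1+\lambda^4-g\kappa}4 .$$

Since $\Phi'(0)$ does not depend on the path, $M_1=\Phi'(0)$ and $M_2=M_1^2-\langle\Phi''(0)\rangle$. This proves (15).

**Error due to the window.** The polynomial (14) is the probability of at least $p$ successes in $2p-1$ trials with success probability $q$. Its complement is the probability that the $p$th failure occurs before the $p$th success. Therefore

$$1-w_p(q)=(1-q)^p\sum_{j=0}^{p-1}\binom{p-1+j}{j}q^j,\qquad 0\le w_p(q)\le(4q)^p\quad(0\le q\le1).\tag{C.4}$$

The binomial coefficients in this sum add up to $\binom{2p-1}{p}\le4^p$.

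Set $\eta=3/\Lambda=1/(3Bp^2)$, and let $S$ shift the argument of a function by $\eta$. With $F_\ell=(-1)^\ell\Psi^{(\ell)}$, and because $w_p$ has no constant term,

$$4\sum_k\pi_k\varepsilon_k^\ell\,w_p(e^{-\eta\varepsilon_k})=[w_p(S)F_\ell](0).$$

The difference between $M_\ell$ and this sum is $[(1-w_p(S))F_\ell](0)$. All arguments involved lie in $[0,(2p-1)\eta]\subset[0,1/B]$. A $p$th finite difference is bounded by $\eta^p$ times the maximum of the $p$th derivative. By (C.3) and (C.4), the error is at most

$$(4\eta)^pC_0(2B)^{p+\ell}[(p+\ell)!]^2\le e^2C_0(2B)^\ell\,p\,(p+2)^{2\ell}\left(\frac{8}{3e^2}\right)^p .\tag{C.5}$$

The last step uses $(p+\ell)!\le p!\,(p+2)^\ell$ and $p!\le e\sqrt p\,(p/e)^p$.

**Error due to the cut-off.** For $\varepsilon_k>\Lambda$, equation (C.4) gives $w_p(e^{-\eta\varepsilon_k})\le4^pe^{-3(p-1)}e^{-\eta\varepsilon_k}$. For $\ell\le2$ one has $\varepsilon^\ell e^{-\eta\varepsilon}\le(2/\eta)^\ell e^{-\eta\varepsilon/2}$. In addition, (2) implies

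$$\sum_ke^{-\eta\varepsilon_k/2}\le\frac{e^{\eta B/2}}{4\sinh(\eta/4)\sinh(\lambda^2\eta/4)}\le\frac5{\eta^2}.$$

The levels above $\Lambda$ therefore contribute at most

$$20e^3\,2^\ell\,(3Bp^2)^{\ell+2}\left(\frac4{e^3}\right)^p .\tag{C.6}$$

Both $8/(3e^2)$ and $4/e^3$ are strictly smaller than $1/e$, and $B\ge1$. Adding (C.5) and (C.6) proves (16).
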